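# Sharp bounds for the holes and the perimeter of the first-passage percolation ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the number of holes and of the perimeter of the first-passage percolation ball in $\mathbb Z^d$ at all large times, with no moment or curvature assumption. The proof also gives the conjectured order of the perimeter of the Eden model. For a class of weight laws containing all continuous ones, we raise the lower bound on the volume of the largest hole from $\log t$ to $(\log t)^d$. In the plane this bound is sharp under uniform curvature, and the restriction on the law cannot be dropped.

## 1. Introduction

Let $d\ge2$, and let $(\tau_e)$ be i.i.d. nonnegative weights on the edges of $\mathbb Z^d$. We always assume $\mathbb P(\tau_e=0)<p_c(d)$, the bond percolation threshold. Let $T$ be the passage time and $B(t)=\{x:T(0,x)\le t\}$.

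A *hole* is a finite component of $\mathbb Z^d\setminus B(t)$. Let $N(t)$ be the number of holes and $M(t)$ the largest volume of a hole. Write $\partial B(t)$ for the edge boundary of $B(t)$, and $\partial^{\rm ext}B(t)$ for those boundary edges that touch the infinite component of the complement. Let $Y$ be the minimum of $2d$ independent weights.

Let $g$ be the norm whose unit ball is the limit shape. *Uniform curvature* means that there are $c,q>0$ such that
$$1-g(z)\ge c\min\{g(z-z_1),g(z-z_2)\}^q\qquad\text{whenever } g(z_1)=g(z_2)=1,\ z\in[z_1,z_2].$$
To my knowledge it has not been proved for any weight law.

### Previous results

The best earlier bounds I know of are the following.

* Damron, Gold, Lam and Shen [DGLS] proved that for nonconstant weights, almost surely $N(t)\ge ct^{d-1}$ and $M(t)\ge c\log t$ for all large $t$. For $d=2$ with an exponential moment they proved $M(t)\le Ct\log t$, and $M(t)\le(\log t)^C$ under uniform curvature.
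* Damron, Hanson and Lam [DHL] proved $\#\partial B(t)\le At^{d-1}\mathbb E[Y\wedge t]$ and $\#\partial^{\rm ext}B(t)\le At^{d-1}$ outside a set of times of upper density at most $C/A$. They also proved $\#\partial B(t)\ge c\max\{t^{d-1},t^d\,\mathbb P(Y>t)\}$.
* At *all* large times, with an exponential moment, the known upper bound on $\#\partial B(t)$ and $N(t)$ is $t^{d-1/2}$ up to logarithms. Under uniform curvature it is $t^{d-1}(\log t)^C$ [DHL].
* Manin, Roldán and Schweinhart [MRS] record as open the conjecture that the Eden cluster with $k$ cells has site perimeter $O(k^{(d-1)/d})$ with high probability.

### New results

**Theorem 1.** *If the weights are nonconstant, there are $c,C>0$ such that almost surely, for all large $t$,*
$$c\,t^{d-1}\mathbb E[Y\wedge t]\le N(t)\le\#\partial B(t)\le C\,t^{d-1}\mathbb E[Y\wedge t],\qquad \#\partial^{\rm ext}B(t)\le Ct^{d-1}.$$
*In particular, $N(t)\asymp t^{d-1}$ if and only if $\mathbb EY<\infty$.*

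The Eden model starts from one site and repeatedly adds a uniformly chosen site of its site perimeter, the set of vacant sites adjacent to the cluster.

**Theorem 2.** *Almost surely, for all large $k$, the Eden cluster with $k$ cells has site perimeter at most $Ck^{(d-1)/d}$.*

By [MRS, Theorem 1], its Betti numbers $\beta_1,\dots,\beta_{d-1}$ are therefore all of order $k^{(d-1)/d}$ with high probability.

Let $r$ be the minimum of the support of $\tau_e$, and let $\vec p_c$ be the oriented bond percolation threshold. Following [vdBK], the law is *useful* if either $r=0$ and $\mathbb P(\tau_e=0)<p_c$, or $r>0$ and $\mathbb P(\tau_e=r)<\vec p_c$. Every continuous law is useful.

**Theorem 3.** *Suppose the law is useful, and let $\zeta\in(0,1)$. There is $c>0$ such that almost surely, for all large $t$, at least $t^{d-1-\zeta}$ holes each contain a cube of side $c\log t$. In particular, $M(t)\ge c'(\log t)^d$.*

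**Theorem 4.** *The following hold almost surely for all large $t$.*

*(a) Assume an exponential moment and uniform curvature. Then every vertex of every hole is within distance $C\log t$ of $B(t)$. If $d=2$, every hole has diameter at most $C\log t$, so $M(t)\asymp(\log t)^2$ when the law is useful.*

*(b) Let $d=2$, and let the weights be bounded and nonconstant, with $r>0$ and $\mathbb P(\tau_e=r)>\vec p_c$. Then every hole has diameter at most $C\sqrt{\log t}$, so $M(t)\asymp\log t$.*

Only Theorem 4(a) is conditional. I do not prove a matching upper bound on $M(t)$ for $d\ge3$, or for useful laws without curvature.

### Methods and credit

Theorem 1 rests on applying Kneser's inequality for parallel sets [Kn] at every scale, with summable losses. Theorem 3 uses the barrel geometry and the placement of diamonds from [DGLS]. There all weights in a region of diameter $L$ are prescribed, at cost $e^{-CL^d}$. We prescribe only a one-dimensional net, at cost $e^{-CL}$. Section 2 adapts Kesten's shells [Ke] and Alexander's convex-hull method [A]. Section 6.1 adapts Newman's straightness argument [Ne].

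### Conventions and standard tools

We write $|x|$ for the sup norm, $\|x\|$ for the $\ell^1$ norm, and $\Lambda(x,s)=x+[-s,s]^d$. Diameters refer to $|\cdot|$. Vertices at sup distance $1$ are $*$-adjacent. *Dyadic* numbers are $1,2,4,\dots$. Constants $c,C$ are positive and deterministic, and may change from line to line.

**(T1)** [Ke, Proposition 5.8] With probability at least $1-Ce^{-ck}$, every self-avoiding path from $0$ with at least $k$ edges has $\sum_e(\tau_e\wedge1)\ge ck$. Hence geodesics exist, and $B(t)\subset\Lambda(0,Ct)$ for large $t$.

**(T2)** [Ke, Lemma 2.23], [Ti] Let $D$ be finite and $*$-connected. Let $\hat D$ be the complement of the infinite component of $\mathbb Z^d\setminus D$. Then the set $\partial_*D$ of vertices outside $\hat D$ that are $*$-adjacent to $D$ is connected.

**(T3)** [Ta] Let $f$ be a concave function of independent variables in $[0,b]$, with Euclidean Lipschitz constant $L$. Then $\mathbb P(|f-\operatorname{med}f|\ge z)\le4e^{-cz^2/(bL)^2}$.

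## 2. A local shape theorem without moments

Call a vertex *heavy* if it is incident to an edge of weight greater than $K$. A *cluster* is a $*$-connected component of heavy vertices. Vertices of equal parity are heavy independently. So the expected number of $*$-connected sets of $k$ heavy vertices containing a given vertex is at most
$$\big(C\,\mathbb P(0\text{ is heavy})^{1/2}\big)^k.\tag{2.1}$$
Fix $K$ so that this is at most $e^{-k}$.

A vertex is *free* if it lies in $\hat D$ for no cluster $D$. For an integer $\ell\ge2$, call $x$ *$\ell$-clear* if every cluster $D$ with $\hat D\cap\Lambda(x,2\ell)\neq\emptyset$ has fewer than $\ell$ vertices. Since $\hat D$ lies in the bounding box of $D$, this fails with probability at most $Ce^{-\ell/2}$.

**Lemma 2.1.** *Let $x$ be $\ell$-clear. Then every path in $\Lambda(x,2\ell)$ of diameter at least $\ell$ contains a free vertex. Any two free vertices $y,z\in\Lambda(x,2\ell)$ satisfy $T(y,z)\le K(7\ell)^d$.*

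*Proof.* If the path meets some $\hat D$, choose one that is maximal under inclusion. The path is not contained in $\hat D$, so it contains a vertex $v\in\partial_*D$. Suppose $v\in\hat D'$ for another cluster $D'$. The $*$-neighbourhood of $D$ is connected, contains $v$ and avoids $D'$. Hence it lies in $\hat D'$, so $\hat D\subsetneq\hat D'$, a contradiction. Thus $v$ is free.

For the second claim, join $y$ to $z$ in $\Lambda(x,2\ell)$. If this path meets a cluster $D$, the vertices just before its first visit and just after its last visit lie in $\partial_*D$. Reroute the path between them inside $\partial_*D$, which has no heavy vertex. Repeating this gives a path in $\Lambda(x,3\ell)$ with no heavy vertex. ∎

Let $\ell(x)$ be the least dyadic $\ell\ge2$ for which $x$ is $\ell$-clear. Let $x^*$ be a nearest free vertex to $x$, with ties broken in a translation-invariant way. Then $|x^*-x|\le\ell(x)$. For $x\in\mathbb R^d$ put $x^*=\lfloor x\rfloor^*$, and set $T^*(x,y)=T(x^*,y^*)$.

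By Lemma 2.1, $T^*(0,e_i)\le C\ell(0)^d$, so $\mathbb E\,T^*(0,x)^2\le C|x|^2$ on $\mathbb Z^d$. The function $\mu(x)=\mathbb ET^*(0,x)$ on $\mathbb Z^d$ is symmetric and subadditive. Hence $g(x)=\lim_k\mu(kx)/k$ exists, satisfies $g\le\mu$, and extends to a seminorm on $\mathbb R^d$. It is a norm by (T1). Under the hypotheses of the shape theorem it is the norm of the limit shape.

**Proposition 2.2.** *There are events $G(x,s)$, for $x\in\mathbb Z^d$ and dyadic $s\ge s_0$, determined by the edges in $\Lambda(x,3s^2)$, with $G(x,s_0)=\emptyset$ and $\mathbb P(G(x,s)^c)\le Ce^{-s^c}$, such that the following holds.*

*For $x\in\mathbb R^d$, let $R(x)$ be the largest $s$ for which $G(\lfloor x\rfloor,s)$ fails. Then for every real $s\ge R(x)$:*

* **(R1)** *every path in $\Lambda(x,s)$ of diameter at least $s^{1/2}$ contains a free vertex;*
* **(R2)** *$|T^*(y,z)-g(z-y)|\le Cs^{5/6}$ for all $y,z\in\Lambda(x,s)$.*

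*Proof.* **Step 1: truncation.** Let $s$ be large and dyadic, and put $\ell_s=\lceil s^{1/(20d)}\rceil$. Let $T_s(y,z)$ be the minimum of $\sum_e(\tau_e\wedge s^{1/10})$ over self-avoiding paths from $y$ to $z$ with at most $s^{6/5}$ edges. Let $G_1(x,s)$ be the event that:

1. $\Lambda(x,2s^2)$ contains no $*$-connected set of $\ell_s$ heavy vertices;
2. every self-avoiding path with $\lfloor s^{6/5}\rfloor$ edges that starts in $\Lambda(x,2s)$ has $\sum_e(\tau_e\wedge1)>8ds^{11/10}$.

By (2.1) and (T1), it fails with probability at most $Ce^{-s^c}$.

Suppose $G_1(x,s')$ holds for all dyadic $s'\ge s$. Then every vertex of $\Lambda(x,s^2/2)$ is $\ell_s$-clear. Indeed, an offending cluster $D$ would violate condition 1 at the least dyadic $s'\ge s$ with $s'^2\ge\#D$. Therefore
$$\text{every path in }\Lambda(x,s^2/2)\text{ of diameter at least }\ell_s\text{ contains a free vertex.}\tag{2.2}$$

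By condition 2, $T_s$ agrees on $\Lambda(x,2s)$ with the unrestricted passage time for the truncated weights. Take an optimal path for $T_s$ between two free vertices of this box. Consecutive free vertices on it are within distance $2\ell_s$, so the truncated time between them is at most $K(7\ell_s)^d<s^{1/10}$. Thus no edge of the path is truncated, and $T_s=T$ for such pairs. Consequently
$$|T^*(y,z)-T_s(y,z)|\le s^{1/2}\qquad\text{for all vertices }y,z\in\Lambda(x,s).\tag{2.3}$$

**Step 2: concentration.** The variable $T_s(y,z)$ is a concave, $s^{3/5}$-Lipschitz function of the truncated weights. By (T3), it is within $s^{3/4}$ of its median except with probability $4e^{-cs^{1/10}}$. By (2.3) and the second moment bound on $T^*$, the median is within $Cs^{3/4}$ of $\mu(z-y)$. So with probability at least $1-Ce^{-s^c}$,
$$|T_s(y,z)-\mu(z-y)|+|T^*(y,z)-\mu(z-y)|\le Cs^{3/4}\quad\text{for all vertices }y,z\in\Lambda(x,s).\tag{2.4}$$

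**Step 3: the mean.** Define the norm
$$g_s(x)=\min\Big\{\sum_ia_i\big(\mu(z_i)+s^{4/5}\big):\ x=\sum_ia_iz_i,\ a_i\ge0,\ z_i\in\mathbb Z^d,\ |z_i|\le s\Big\}.$$
Then $g_s\ge g$. Taking a single $z_i$ that is a large multiple of $x$ shows that $g_s\to g$ on $\mathbb Z^d$. This linear program has an optimum with at most $d$ nonzero coefficients. Rounding them down and using subadditivity gives
$$\mu(x)\le g_s(x)+Cs.\tag{2.5}$$

Fix a vertex $z$ with $|z|\le s^2$. Choose an outcome in which (2.2) and (2.4) hold at scale $s$ for every centre in $\Lambda(0,s^3)$, and (2.4) holds at scale $s^2$ with centre $0$. Such outcomes have positive probability.

Cut a geodesic from $0^*$ to $z^*$ at free vertices into pieces with displacements $z_i$, where $|z_i|\le s$ and, except for the last piece, $|z_i|\ge s/2$. Each piece but the last takes time at least $\mu(z_i)-Cs^{3/4}\ge cs$. So there are at most $Cs$ pieces, and the cutting never leaves $\Lambda(0,s^3)$. Summing over the pieces gives
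$$g_s(z)\le(1+Cs^{-1/5})\,T^*(0,z)+Cs\le(1+Cs^{-1/5})\big(\mu(z)+s^{8/5}\big).$$
Hence $g_s\le(1+Cs^{-1/5})g_{s^2}$. Iterating gives $g_s\le(1+Cs^{-1/5})g$. Now (2.5) with $s\asymp|x|^{5/6}$ yields $0\le\mu(x)-g(x)\le C|x|^{5/6}$.

Finally, fix $s_0$ large. For $s>s_0$, let $G(x,s)$ be the event that $G_1(x,s)$ holds and $|T_s(y,z)-g(z-y)|\le Cs^{5/6}$ for all vertices $y,z\in\Lambda(x,s)$. Its probability is bounded using (2.4). For real $s\ge R(x)$, apply (2.2) and (2.3) at the dyadic scale in $[2s,4s)$ to obtain (R1) and (R2). ∎

## 3. Every level set has surface order

Put $u(x)=T(0,x^*)$ for $x\in\mathbb R^d$. Both $u$ and $R$ are constant on unit cells, and $|u(x)-u(y)|\le T^*(x,y)$.

Statements in this section hold almost surely for all large integers $n$. By Proposition 2.2 and Borel–Cantelli,
$$R(x)\le\big(\log(|x|\vee n)\big)^C,\qquad|u(x)-g(x)|\le C(|x|\vee n)^{5/6}\qquad\text{for all }x.\tag{3.1}$$
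Free vertices have positive density by the ergodic theorem, so also $\#B(n)\ge cn^d$.

Fix $C_1\ge1$ with $B(n+1)\subset\Lambda(0,C_1n-1)$, and let $\lambda_n$ be the dyadic number in $(C_1n,2C_1n]$. For dyadic $\lambda\le\lambda_n$, let $\mathcal Q(\lambda)$ be the family of cubes $\lambda(z+[0,1)^d)$, $z\in\mathbb Z^d$, that meet $\{|u-n|\le\lambda\}$. The parent of a cube in $\mathcal Q(\lambda)$ belongs to $\mathcal Q(2\lambda)$.

By (R2), fix an integer $W\ge2$ such that $|u(y)-u(x)|<(W-1)\lambda$ whenever $R(x)\le\lambda$ and $|y-x|\le\lambda$. Define
$$\nu(\lambda)=\#\mathcal Q(\lambda),\qquad\bar\nu(\lambda)=\sum_{\lambda\le\lambda'\le\lambda_n}\nu(\lambda'),$$
$$a(\lambda)=\frac1\lambda\sup_{|t-n|\le W\lambda}\operatorname{vol}\{t-\lambda<u\le t\},\qquad b(\lambda)=\operatorname{vol}\{x:R(x)\ge\lambda,\ |u(x)-n|\le R(x)^2\}.$$
Here and below, sums over scales run over dyadic values.

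Suppose a cube of $\mathcal Q(\lambda)$ meets $\{|u-n|\le\lambda\}$ at $x$. If $R(x)<\lambda$, the cube lies in $\{|u-n|<W\lambda\}$. Otherwise the unit cell of $x$ is counted by $b(\lambda)$. Hence
$$\nu(\lambda)\le2W\lambda^{1-d}a(\lambda)+b(\lambda).\tag{3.2}$$
We next bound $a$ in terms of $b$, and then $b$ in terms of $\nu$ at larger scales.

### 3.1 From one scale to the next

The following is a form of Kneser's inequality.

**Lemma 3.1.** *Let $E\subset\mathbb R^d$ be finite and nonempty, and let $f(x)=\min_{z\in E}g(x-z)$. For $0<\alpha<\beta\le\alpha'<\beta'$,*
$$\frac{\operatorname{vol}\{\alpha'<f\le\beta'\}}{\beta'-\alpha'}\le\Big(\frac{\beta'}\alpha\Big)^{d+1}\frac{\operatorname{vol}\{\alpha<f\le\beta\}}{\beta-\alpha}.$$

*Proof.* Order $E$, and assign each point of $\mathbb R^d$ to its first $g$-nearest point of $E$. By the triangle inequality, each resulting cell is star-shaped about its site. Let $\xi$ be the image of Lebesgue measure under $\log f$. Contracting each cell about its site gives $\xi(J-h)\ge e^{-dh}\xi(J)$ for every interval $J$ and every $h\ge0$.

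Let $I=(\log\alpha,\log\beta]$ and $J=(\log\alpha',\log\beta']$. Split $J$ into $k$ equal intervals and take one of largest $\xi$-measure. Pack $\lfloor k|I|/|J|\rfloor$ disjoint translates of it into $I$. Letting $k\to\infty$ gives $\xi(I)\ge(\alpha/\beta')^d\,\xi(J)\,|I|/|J|$. Finally, $|I|\ge(\beta-\alpha)/\beta'$ and $|J|\le(\beta'-\alpha')/\alpha$. ∎

**Lemma 3.2.** *For dyadic $\delta$ with $C\le\delta<n^{5/6}$,*
$$a(\delta)\le(1+C\delta^{-1/11})\,a(2\delta)+2b(\delta)/\delta.$$

*Proof.* Fix $t$ with $|t-n|\le W\delta$. Put $s=\delta^{12/11}$ and $t_0=t-s$, so that $t_0\ge n/2$. Let $E=\{z\in\mathbb Z^d:u(z)\le t_0\}$, and let $f$ be as in Lemma 3.1. By (R2),
$$f(x)\le2s\quad\Longrightarrow\quad u(x)\le t_0+f(x)+C(s\vee R(x))^{5/6}.\tag{3.3}$$
Conversely, we claim that
$$R(x)\le s,\ \ 0<u(x)-t_0\le2s\quad\Longrightarrow\quad f(x)\le u(x)-t_0+Cs^{5/6}.\tag{3.4}$$

To see this, follow a geodesic from $x^*$ to $0$ until it leaves $\Lambda(x,C_2s)$, where $C_2$ is a large constant. It does leave, because $|x|\ge cn$. By (R1) and (R2), this portion contains a free vertex $y$ with $T(x^*,y)>2s$, and consecutive free vertices on it are at most $Cs^{5/6}$ apart in time. So the first free vertex $z$ on it with $T(0,z)\le t_0$ satisfies $T(x^*,z)\le u(x)-t_0+Cs^{5/6}$. Since $z\in E$, (R2) gives (3.4).

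Let $\Delta=Cs^{5/6}=C\delta^{10/11}$, with $C$ as in (3.3) and (3.4). Up to sets of volume at most $b(\delta)$, we have
$$\{t-\delta<u\le t\}\subset\{s-\delta-\Delta<f\le s+\Delta\},$$
$$\{s-4\delta+\Delta<f\le s-2\delta-\Delta\}\subset\{t-4\delta<u\le t-2\delta\}.$$
Indeed, a point $x$ in either left-hand set has $u(x)>t_0$; for the second set this is because $\lfloor x\rfloor\notin E$. If $R(x)<\delta$, then (3.3) and (3.4) place $x$ in the right-hand set. If $R(x)\ge\delta$, then
$$|u(x)-n|\le W\delta+s+C(s\vee R(x))^{5/6}\le R(x)^2,$$
so $x$ is counted by $b(\delta)$.

Lemma 3.1 now gives
$$\operatorname{vol}\{t-\delta<u\le t\}\le b(\delta)+\Big(1+\frac{C\delta}s\Big)\frac{\delta+2\Delta}{2\delta-2\Delta}\Big(\operatorname{vol}\{t-4\delta<u\le t-2\delta\}+b(\delta)\Big).$$
Since $|t-2\delta-n|\le2W\delta$, the last volume is at most $2\delta\,a(2\delta)$. Both $\delta/s$ and $\Delta/\delta$ are $O(\delta^{-1/11})$, which proves the lemma. ∎

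### 3.2 Counting rare events on a random level set

Say that a family of events $(A_x)_{x\in\mathbb Z^d}$ has *type* $(\rho,p)$ if each $A_x$ is determined by the edges in $\Lambda(x,\rho)$ and $\mathbb P(A_x)\le p$. Here $\rho\ge1$ is an integer. Let $X(\lambda)$ be the number of vertices $x$ in the cubes of $\mathcal Q(\lambda)$ for which $A_x$ occurs.

**Lemma 3.3.** *Suppose at most $n$ such families are specified for each $n$. Almost surely, for all large $n$, each of them satisfies*
$$X(\lambda)\le2p\lambda^d\nu(\lambda)+C\rho^d\big(\bar\nu(\lambda)+\log^2n\big)\qquad\text{for all dyadic }\lambda\le\lambda_n.$$
*The constant $C$ does not depend on the families.*

*Proof.* Let $U\subset\mathbb Z^d$ be finite and deterministic, and let $X_U=\sum_{x\in U}\mathbf 1_{A_x}$. Split $U$ into $J=(2\rho+1)^d$ classes, within each of which the events are independent. Hölder's inequality gives $\mathbb Ee^{X_U/J}\le e^{2p\#U/J}$. Hence
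$$\mathbb P(X_U\ge2p\#U+Jz)\le e^{-z}.$$

The families $\mathcal Q(\lambda')$, for $\lambda\le\lambda'\le\lambda_n$, form a forest with $\bar\nu(\lambda)$ nodes. By (3.1), its roots lie in a deterministic collection of boundedly many cubes. Such a forest is specified by its roots and, for each node, a subset of its $2^d$ children. So there are at most $e^{C'k}$ such forests with $k$ nodes.

For each of them, let $U$ be the set of vertices in its cubes of side $\lambda$, and take $z=(C'+1)k+\log^2n$. Summing over forests, scales and families gives failure probability at most $Cn(\log n)e^{-\log^2n}$, which is summable in $n$. ∎

### 3.3 Closing the induction

**Proposition 3.4.** *There are constants $s_1,C$ such that almost surely, for all large $n$ and all dyadic $s\in[s_1,\lambda_n]$ and $\lambda\le\lambda_n$,*
$$b(s)\le(n/s)^{d-1},\qquad\bar\nu(\lambda)\le C(n/\lambda)^{d-1}.$$

*Proof.* We prove the first bound by downward induction on $s$. By (3.1), $b(s)=0$ for $s>(\log n)^C$. Also by (3.1), $a(\lambda)\le Cn^{d-1}$ for $n^{5/6}\le\lambda\le\lambda_n$, by comparison with an annulus of the norm $g$.

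Suppose the bound on $b$ holds at all scales larger than $s$. The product of $1+C\delta^{-1/11}$ over dyadic $\delta$ converges, so Lemma 3.2 gives $a(\lambda)\le Cn^{d-1}$ for all $\lambda>s$. Then (3.2) gives
$$\bar\nu(\lambda)\le C(n/\lambda)^{d-1}\qquad(\lambda>s),\tag{3.5}$$
with $C$ independent of $s$ and $s_1$.

Consider a vertex $x$ counted by $b(s)$, and put $\rho=R(x)$. Then $s\le\rho\le(\log n)^C$, the event $G(x,\rho)$ fails, and $x$ lies in a cube of $\mathcal Q(\rho^6)$. The events $G(x,\rho)^c$ have type $(3\rho^2,Ce^{-\rho^c})$, and $\log^2n\le(n/\rho^6)^{d-1}$. So Lemma 3.3 and (3.5) give
$$b(s)\le Cn^{d-1}\sum_{\rho\ge s}\big(\rho^6e^{-\rho^c}+\rho^{2d-6(d-1)}\big)\le Cn^{d-1}s^{-d}.$$
This is at most $(n/s)^{d-1}$ if $s_1\ge C$, which closes the induction.

Thus (3.5) holds for all $\lambda>s_1$. Subdividing cubes extends it to the finitely many smaller scales. ∎

Lemma 3.3 now takes the form
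$$X(\lambda)\le C\big(p\lambda n^{d-1}+\rho^d(n/\lambda)^{d-1}+\rho^d\log^2n\big).\tag{3.6}$$

## 4. Proofs of Theorems 1 and 2

Let $t\in[n,n+1]$ with $n$ large. Each hole has its own boundary edge, so $N(t)\le\#\partial B(t)$.

### 4.1 Upper bounds

As in [DHL], the endpoints of an edge $e$ are joined by $2d$ fixed edge-disjoint paths of at most $9$ edges. Let $Z_e$ be the least of their passage times. Then
$$\mathbb P(Z_e\ge z)\le9^{2d}\,\mathbb P(Y\ge z/9).$$
Let $Z(x,\ell)$ be the maximum of $Z_e$ over the edges in $\Lambda(x,\ell)$.

Let $\{x,y\}\in\partial B(t)$ with $x\in B(t)$, and put $\ell=\ell(x)$. By Borel–Cantelli, $\ell\le C\log n$. Since $T(0,x)\le t<T(0,y)$ and $|x^*-x|\le\ell$,
$$|u(x)-n|\le1+2d\ell\,Z(x,\ell).\tag{4.1}$$
If $\ell>2$, then $x$ is $\ell$-clear but not $(\ell/2)$-clear. So $\Lambda(x,2\ell)$ contains a $*$-connected set of $\ell/2$ heavy vertices. Call this last event $H(x,\ell)$, and let $H(x,2)$ be the sure event.

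Let $\lambda$ be the least dyadic number in $[\ell^3,\lambda_n]$ with $|u(x)-n|\le\lambda$, or $\lambda=\lambda_n$ if there is none. Then $x$ lies in a cube of $\mathcal Q(\lambda)$. For $\lambda=\lambda_n$ this holds because the $2^d$ cubes with a corner at $0$ belong to $\mathcal Q(\lambda_n)$. By (4.1), the following event occurs:
$$A_x^{\ell,\lambda}=\begin{cases}H(x,\ell),&\lambda=\ell^3,\\ H(x,\ell)\cap\{Z(x,\ell)\ge\lambda/(8d\ell)\},&\lambda>\ell^3.\end{cases}$$

These families have type $(3\ell,p_{\ell,\lambda})$, where
$$p_{\ell,\ell^3}=Ce^{-c\ell},\qquad p_{\ell,\lambda}=Ce^{-c\ell}\,\mathbb P(Y\ge c\lambda/\ell)\quad(\lambda>\ell^3).$$
For the second bound, take a union bound over $e$ and ignore the status of the vertices within distance $5$ of $e$. The other statuses are independent of $Z_e$, and the bound $e^{-k}$ from (2.1) loses only a constant factor.

We have $\sum_{\lambda\le\lambda_n}\lambda\,\mathbb P(Y\ge c\lambda/\ell)\le C\ell\,\mathbb E[Y\wedge n]$ and $\mathbb E[Y\wedge n]\ge c$. Summing (3.6) over $\ell$ and $\lambda$ therefore gives
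$$\#\partial B(t)\le Cn^{d-1}\mathbb E[Y\wedge n]+Cn^{d-1}\sum_\ell\ell^{\,d-3(d-1)}+(\log n)^C\le Cn^{d-1}\mathbb E[Y\wedge n].$$

Now suppose $\{x,y\}\in\partial^{\rm ext}B(t)$. Fix a large dyadic constant $s_2\ge s_1$, and put $s=R(x)\vee s_2$. Both $B(t)$ and its complement contain paths in $\Lambda(x,s)$ of diameter at least $s^{1/2}$. By (R1) both contain a free vertex of this box, so (R2) gives $|u(x)-n|\le Cs$. Hence either $x$ is counted by $b(s_2)$, or $x$ lies in a cube of $\mathcal Q(s_2^2)$. Proposition 3.4 gives $\#\partial^{\rm ext}B(t)\le Cn^{d-1}$.

### 4.2 The lower bound

If $\mathbb EY<\infty$, the lower bound is the estimate $N(t)\ge ct^{d-1}$ of [DGLS, Theorem 1.1]. Assume $\mathbb EY=\infty$. As in [DHL], we count single-vertex holes.

Let $Y_v$ be the least weight of an edge at $v$. Call $v\in4\mathbb Z^d\setminus\{0\}$ *special* if $Y_v>3^dK$ and all edges within $\Lambda(v,1)\setminus\{v\}$ have weight at most $K$. These events are independent and have the same positive probability.

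**Claim.** *There is an integer $C_3\ge1$ such that almost surely, for all large $n$, at least $cn^{d-1}$ special vertices have all their neighbours $w$ satisfying $|T(0,w)-n|\le C_3$.*

By (3.1), each lattice line in direction $e_1$ through $\Lambda(0,cn)$ contains a vertex $x$ with $u(x)\le n<u(x+e_1)$. Choose one on each line. This gives at least $c_0n^{d-1}$ vertices, and (R2) shows that each satisfies $|u(x)-n|\le CR(x)$.

Let $s$ be a large dyadic constant. At most $b(s)\le(n/s)^{d-1}$ of the chosen vertices have $R(x)\ge s$. The others lie in cubes of $\mathcal Q(s^6)$.

Let $A_x$ be the event that $\Lambda(x,s-1)$ has no special vertex, or that some edge in $\Lambda(x,s)$ has weight greater than $K_s$. For $s$ large and then $K_s$ large, this family has type $(s,s^{-7})$. By (3.6), $A_x$ occurs for at most $Cn^{d-1}/s$ of the remaining vertices.

So if $s$ is large, at least half of the chosen vertices have $R(x)<s$ and do not satisfy $A_x$. Each of these has a special vertex in $\Lambda(x,s-1)$, whose neighbours satisfy $|T(0,w)-n|\le Cs+2dsK_s$. Each special vertex arises boundedly many times. This proves the claim.

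Let $\mathcal G$ be generated by the set of special vertices and the weights of all edges not incident to them. A path through a special vertex can be shortened by going around it. So $T(0,w)$ is $\mathcal G$-measurable for every nonspecial $w$. Given $\mathcal G$, the variables $Y_v$ at special vertices are independent copies of $Y$ conditioned to exceed $3^dK$.

Let $X_n$ count the special vertices $v$ with
$$\max_{w\sim v}T(0,w)\le n\qquad\text{and}\qquad Y_v+\min_{w\sim v}T(0,w)>n+1.$$
Each is a hole throughout $[n,n+1]$. Apply the claim at the times $n-3C_3j$, for $1\le j\le n/(6C_3)$. The resulting sets of special vertices are disjoint, and a vertex of the $j$th set is counted by $X_n$ if $Y_v>5C_3j$. Since $\mathbb EY=\infty$, for large $n$ we get
$$\mathbb E[X_n\mid\mathcal G]\ge cn^{d-1}\sum_{1\le j\le n/(6C_3)}\mathbb P(Y>5C_3j)\ge cn^{d-1}\mathbb E[Y\wedge(n+1)].$$
The conditional Chernoff bound and Borel–Cantelli give $X_n\ge\frac12\mathbb E[X_n\mid\mathcal G]$ for all large $n$. This proves Theorem 1. ∎

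### 4.3 The Eden model

Let $(\omega_v)$ be i.i.d. mean-one exponential site weights. Let $T_{\rm site}(0,x)$ be the least total weight of a path from $0$ to $x$, not counting $\omega_0$. The Eden model is the jump chain of the balls of $T_{\rm site}$; see [MRS]. Put $\tau_{\{x,y\}}=(\omega_x+\omega_y)/2$. Then
$$T_{\rm site}(0,x)=T(0,x)+(\omega_x-\omega_0)/2.$$

These edge weights are stationary and ergodic, and sets of edges with no common endpoint have independent weights. This suffices for Lemma 3.3 and for the decoupling in Section 4.1. Independence was used in only three other places in Sections 2, 3 and 4.1.

* **The bound (2.1).** Vertices at mutual distance at least $3$ are heavy independently. So (2.1) holds with exponent $3^{-d}$ in place of $1/2$.
* **The estimate (T1).** Alternate edges of a self-avoiding path have independent weights with no atom at $0$. A Chernoff bound and a union bound over $(2d)^k$ paths give (T1).
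* **The use of (T3).** Define $T_s$ with the truncated weights $\tau'_{\{x,y\}}=\frac12(\omega_x\wedge2s^{1/10})+\frac12(\omega_y\wedge2s^{1/10})$. They satisfy $\tau\wedge s^{1/10}\le\tau'\le\tau\wedge2s^{1/10}$, so Step 1 of Proposition 2.2 is unchanged. Moreover, $T_s$ is a concave, $Cs^{3/5}$-Lipschitz function of the independent truncated site weights, as Step 2 requires.

Thus (3.6) holds. If $x$ is a perimeter site at time $t$, then $|T(0,x)-t-\omega_0/2|\le\omega_x/2$. So (4.1) holds with $n=\lfloor t+\omega_0/2\rfloor$ and $Z_e=\tau_e$. Also $x$ has a neighbour in $B(n+1)$.

The count of Section 4.1, with $\tau_e$ in place of $Y$, bounds the site perimeter by $Ct^{d-1}$ for all large $t$. Free vertices have $\omega_x\le2K$, so the cluster has at least $ct^d$ sites by (3.1). This proves Theorem 2. ∎

## 5. Proof of Theorem 3

For a useful law, [vdBK, Lemma 5.5] gives $\kappa>0$ such that, with $b=r+\kappa$,
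$$\mathbb P\big(T(x,y)\le b\|x-y\|\big)\le e^{-c\|x-y\|}.\tag{5.1}$$
No moment is needed, since the lemma can be applied to $\tau_e\wedge(r+1)$.

### 5.1 A barrel and a potential

Fix a rational $\theta\in(0,\kappa/(8b)]$. Let $L$ be a large integer for which $L/4$ and $m=\theta L$ are integers. Put
$$h=L/2,\qquad t_*=r(h+2m).$$
Write $x=(x_1,w)$ with $w\in\mathbb Z^{d-1}$, and let $\psi(x)=L-\|x-Le_1\|$. The *diamond* $\mathcal D=\{\psi\ge0\}$ has its *tip* at the origin of these coordinates.

The *barrel* is $\{L/4\le x_1\le h,\ \|w\|\le m\}$. Its surface $\Sigma$ consists of the near cap $x_1=L/4$, the side $\|w\|=m$, and the far cap $x_1=h$. Note that $\psi\ge L/8$ on $\Sigma$.

Let $S_1$ be the union of the near cap, the side, and the segment from the tip to $(L/4)e_1$. Let $S_2$ be the far cap. Every vertex of $\Sigma$ can be reached from the tip in at most $h+2m$ steps inside $S_1\cup S_2$. Indeed, one goes along the segment and outwards on the near cap, and then, if needed, along the side and inwards on the far cap.

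Let $\varphi$ be the minimum of the four functions
$$\begin{aligned}\varphi_0&=b\psi,&\varphi_1&=r\|x\|+\kappa(x_1-L/4)_+,\\ \varphi_2&=r(x_1+m)+b(m-\|w\|)_+,&\varphi_3&=t_*-r\|w\|+b|x_1-h|.\end{aligned}$$
Each is $b$-Lipschitz for $\|\cdot\|$, so $\varphi$ is too. Using $\kappa L/4\ge2bm$, direct comparison gives
$$\varphi=r\|x\|\ \text{ on }S_1,\qquad\varphi=t_*-r\|w\|\ \text{ on }S_2.$$
So $\varphi$ is $r$-Lipschitz on each of $S_1$ and $S_2$.

Put $\sigma=\kappa m/(2b)$ and $p=(h-\sigma)e_1$. Then $\varphi_2(p)=t_*+\kappa m-r\sigma$ and $\varphi_3(p)=t_*+b\sigma$. Both are at least $t_*+\kappa m/2$. So are $\varphi_0(p)$ and $\varphi_1(p)$, again because $\kappa L/4\ge2bm$. The $\ell^1$ ball of radius $\sigma/2$ about $p$ lies strictly inside the barrel. It contains a cube $Q$ of side $cL$, and
$$\varphi\ge t_*+\kappa m/4\quad\text{on }Q.\tag{5.2}$$

Let $C_4=1+4\max_{|x|\le1}g(x)$. Fix small $\eta,\varepsilon>0$, and $a>r$ close to $r$, so that
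$$a\varepsilon+(a-r)(\tfrac12+2\theta)+C_4\eta<\kappa\theta/16,\qquad(b+3)\varepsilon\le\kappa\theta/8.\tag{5.3}$$
Choose an $\eta L$-dense subset of $\Sigma$ whose size is bounded independently of $L$. Join each of its points to the tip by a path as above. The union of these paths is the *net*. It has $O(L)$ edges.

Let $U$ be the following event: for every $z\in\Sigma$, any two paths in $\Lambda(z,2\eta L)$ of diameter at least $\eta L/2$ are joined by a path in $\mathcal D$ of time at most $C_4\eta L$. This event is decreasing and depends only on edges in $\mathcal D$.

We have $\mathbb P(U)\to1$ as $L\to\infty$. Indeed, with probability tending to one, $R(z)\le\eta L$ for all $z\in\Sigma$. Then (R1) and (R2) give a connecting path of the required time. By (5.1), with probability tending to one, every path from these boxes to $\mathcal D^c$ takes time at least $bL/10$. This exceeds $C_4\eta L$ for small $\eta$, so the connecting path stays in $\mathcal D$.

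### 5.2 Attaching diamonds to the ball

Let $L=L_n$ be the largest admissible integer below $c_1\log n$, where $c_1>0$ is chosen in Section 5.3. By (2.1) and Borel–Cantelli, there is $K'=K'(c_1)$ such that for large $n$, all clusters for the threshold $K'$ that meet $\Lambda(0,n^2)$ have at most $4^{-d}\varepsilon L$ vertices.

A *dock* consists of:

* an image of $\mathcal D$ under a lattice isometry, disjoint from $B(n)$;
* a path $\pi$ outside $B(n)$, with at most $\varepsilon L$ edges, from the tip to a vertex joined to $B(n)$ by an edge of weight at most $K'$.

**Lemma 5.1.** *Almost surely, for all large $n$, there are at least $c(n/L)^{d-1}$ vertex-disjoint docks.*

*Proof.* Since $\#B(n)\ge cn^d$ and $B(n)\subset\Lambda(0,Cn)$, at least $cn^{d-1}$ lattice lines in direction $e_1$ meet $B(n)$. Keep $c(n/L)^{d-1}$ of them at mutual distance greater than $4d(L+1)$.

On each line choose a vertex $z$ at $\ell^1$ distance exactly $d(L+1)$ from $B(n)$, and let $y\in B(n)$ be nearest to it. Some signed coordinate vector $v$ satisfies $(z-y)\cdot v\ge L+1$. The $\ell^1$ ball of radius $L$ about $y+(L+1)v$ lies within $\ell^1$ distance $d(L+1)-1$ of $z$. It is therefore a diamond disjoint from $B(n)$, with tip $y+v$.

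If $\tau_{\{y,y+v\}}\le K'$, take $\pi$ trivial. Otherwise $y$ and $y+v$ lie in one cluster $D$ for the threshold $K'$. Both $B(n)$ and the axis of the diamond leave $\hat D$, so both meet $\partial_*D$. Follow the axis from the tip to $\partial_*D$, then follow a self-avoiding path in $\partial_*D$ towards $B(n)$. Stop just before entering $B(n)$. This takes at most $(3^d+1)\#D\le\varepsilon L$ steps, and the next edge has weight at most $K'$. ∎

### 5.3 Creating the holes

Condition on $B(n)$ and on the weights of all edges touching it. The other weights remain i.i.d., and the docks are determined. Choose a largest disjoint family of docks by a fixed rule.

Fix one dock, and use the coordinates of Section 5.1 for its diamond. The notation $T(0,\cdot)$ still refers to the original source. Let $F$ consist of the edges of the net and of $\pi$. Then $\#F\le C_5L$, with $C_5$ independent of $c_1$ and $K'$.

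Call the dock *successful* if:

1. all edges of $F$ have weight at most $a$;
2. $U$ holds;
3. every path in $\mathcal D$ that uses no edge of $F$, with endpoints $x$ and $y$, has time at least $b\|x-y\|-\varepsilon L$.

Condition 3 is independent of condition 1, and its probability tends to one uniformly by (5.1). By Harris's inequality, conditioning on condition 1 does not decrease the probability of $U$. So, if $c_1$ is small, the docks succeed independently with probability at least
$$\tfrac12\,\mathbb P(\tau_e\le a)^{C_5L}\ge n^{-\zeta/2}.$$
By Lemma 5.1, the Chernoff bound and Borel–Cantelli, at least $2n^{d-1-\zeta}$ docks succeed for all large $n$.

We show that in a successful dock, $Q$ lies in a hole contained in $\mathcal D$ at every time
$$t\in I_n:=n+t_*+[\kappa m/16,\ \kappa m/8].$$

*The cube has not been reached.* Take a geodesic from the source to $y\in Q$. Let $x_0$ be its last vertex with $\psi\le\varepsilon L$. Then $x_0\in\mathcal D$, so $T(0,x_0)>n$. Also $\varphi(x_0)\le b\varepsilon L$. The rest of the geodesic stays in $\mathcal D$ and uses no edge of $\pi$.

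If this remainder meets $S_1\cup S_2$, first in $S_i$, mark the stretch between its first and last visits to $S_i$. Then do the same for the other set in the part that follows. All weights are at least $r$, and $\varphi$ is $r$-Lipschitz on each $S_i$. So each marked stretch takes time at least the increment of $\varphi$ along it.

There are at most three unmarked stretches. Each is a single edge or uses no edge of $F$. So, by condition 3, each takes time at least the increment of $\varphi$ minus $\varepsilon L$. By (5.2) and (5.3),
$$T(0,y)>n+\varphi(y)-(b+3)\varepsilon L\ge n+t_*+\kappa m/8.$$

*The cube is enclosed.* Every vertex of the net is reached by time $n+K'+a\varepsilon L+a(h+2m)$. Any path from $Q$ to $\mathcal D^c$ crosses $\Sigma$ at some vertex $z$. Both this path and the net contain subpaths in $\Lambda(z,2\eta L)$ of diameter at least $\eta L/2$. By $U$ and (5.3), the path contains a vertex reached by time $n+t_*+\kappa m/16$. So it meets $B(t)$.

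Distinct successful docks thus give distinct holes. The lengths of the intervals $I_n$ tend to infinity, while their endpoints change by bounded amounts from $n$ to $n+1$. So they cover all large times, and $t\sim n$ on $I_n$. This proves Theorem 3. ∎

## 6. Proof of Theorem 4

In both parts the shape theorem applies. So for $t\in[n,n+1]$ and $n$ large, all holes lie in $\{cn\le|x|\le Cn\}$.

**Lemma 6.1.** *Let $d=2$ and $\alpha>0$, and let $\ell=\ell_n\to\infty$ with $\ell=o(n)$. Suppose that for all $0<c_*<C_*$ there are $c,C$ such that almost surely, for all large $n$, the following hold for vertices in $\Lambda(0,C_*n)$:*

* **(P1)** $c|y-z|-C\ell\le T(y,z)\le C|y-z|+C\ell$;
* **(P2)** *$T(0,y+he_1)\ge T(0,y)+ch-C\ell$ whenever $h\ge0$, $y_1\ge c_*n$ and $|y_2|\le(1+\alpha)y_1$.*

*Then for all large $n$, every hole at a time $t\in[n,n+1]$ has diameter at most $C'\ell$.*

*Proof.* Suppose a hole has diameter greater than $2A\ell$, where $A$ is a large constant. By symmetry, assume it contains a vertex $x$ with $x_1\ge|x_2|$. It then contains a path $\pi$ from $x$ of diameter $\lfloor A\ell\rfloor$. Property (P2) applies at every vertex of $\pi$. We bound the height and width of $\pi$ by $C\ell$, with $C$ independent of $A$. This gives a contradiction.

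*Height.* In a middle row of $\pi$, choose $y\in B(t)$ to the right of all vertices of $\pi$ in that row. It exists because the hole is finite. Follow a geodesic from $y$ to $0$ until it reaches $0$ or the top or bottom row of $\pi$. Call this portion $\gamma$. It lies in $B(t)$, so it avoids $\pi$.

Every $z\in\gamma$ has a vertex of $\pi$ to its left in the same row. Otherwise, the leftward ray from $z$, part of $\gamma$, and the rightward ray from $y$ would cross the horizontal strip spanned by $\pi$ without meeting $\pi$. So (P2) gives $T(0,z)>t-C\ell$ for all $z\in\gamma$. Hence $\gamma$ does not reach $0$, and its passage time is at most $C\ell$. By (P1), the height of $\pi$ is at most $C\ell$.

*Width.* Let $y$ be a leftmost vertex of $\pi$. Choose $z\in B(t)$ to the right of a rightmost vertex of $\pi$, in the same row as that vertex. Then $h=z_1-y_1$ is at least the width of $\pi$, and $|y+he_1-z|\le C\ell$. Therefore
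$$t+ch-C\ell\le T(0,y+he_1)\le t+C\ell,$$
and $h\le C\ell$. ∎

### 6.1 Uniform curvature

With an exponential moment, Talagrand's inequality ([Ta]; see [ADH, Chapter 3]) states that
$$\mathbb P\big(|T(0,x)-\mathbb ET(0,x)|\ge z\big)\le Ce^{-cz^2/|x|}\qquad(0\le z\le c|x|).$$
Also $0\le\mathbb ET(0,x)-g(x)\le C\sqrt{|x|\log|x|}$ for $|x|\ge2$ [DK, Proposition 1.1]. For distances $O(\log n)$, use instead a Chernoff bound along a fixed path. Borel–Cantelli then gives, for all large $n$,
$$|T(y,z)-g(z-y)|\le C\sqrt{(|y-z|+\log n)\log n}\qquad\big(y,z\in\Lambda(0,n^2)\big).\tag{6.1}$$
In particular, (P1) holds with $\ell=\log n$, in any dimension.

Write $\hat v=v/g(v)$. Put $s=A\log n$, and let $o(1)$ denote quantities that are uniformly small for large $A$ and $n$. Let $cn\le|x|\le Cn$, and follow a geodesic from $x$ to $0$. Define $j$ by $2^js\le g(x)<2^{j+1}s$. For $0\le k<j$, let $y_k$ be the first vertex with $g(y_k-x)\ge2^ks$. Put $y_j=0$.

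The vectors $v=y_k-x$ and $v'=y_{k+1}-y_k$ both have length of order $2^ks$. Passage times add along the geodesic, so (6.1) gives
$$1-g\Big(\frac{v+v'}{g(v)+g(v')}\Big)\le C(2^kA)^{-1/2}.$$
The argument of $g$ is a convex combination of $\hat v$ and $\hat v'$, with coefficients bounded below. By uniform curvature, the directions of $y_k-x$ and $y_{k+1}-x$ differ by at most $C(2^kA)^{-c}$.

Summing over $k$ gives $y_0=x-s\hat x+o(1)s$. Hence, for every vertex $x'$ with $g(x'-x)\le2s$,
$$T(0,x)-T(0,x')\ge T(y_0,x)-T(y_0,x')\ge s-g(x'-x+s\hat x)-o(1)s.\tag{6.2}$$

Let $x'$ maximize $T(0,\cdot)$ over a hole, and let $x$ be a vertex nearest to $x'+s\hat x'$. For large $A$, (6.2) gives $T(0,x)>T(0,x')$, so $x$ is not in this hole. A shortest lattice path from $x'$ to $x$ therefore meets $B(t)$. By (P1), $T(0,\cdot)\le t+C\log n$ on the whole hole.

Now take a geodesic from $0$ to any vertex of the hole. After its first vertex outside $B(t)$ it takes time at most $C\log n$. By (P1), its endpoint is within distance $C\log n$ of $B(t)$. This is the first assertion of (a).

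Let $d=2$. On the compact set $\{v:g(v)=1,\ v_1\ge|v_2|/2\}$ we have $v_1\ge c_0>0$. The function $z\mapsto g(z,v_2)$ is even and convex, and the unit sphere of $g$ contains no segment. Hence $g(v-c_0e_1)\le1-c$ uniformly on this set.

Take $x'=x-\lfloor c_0s\rfloor e_1$ in (6.2), with $A$ large. This gives $T(0,x)-T(0,x')\ge cs$ whenever $x_1\ge|x_2|/2$. Iterating, and using (P1) for the remainder, gives (P2) with $\alpha=1$ and $\ell=\log n$. Lemma 6.1 and Theorem 3 complete the proof of (a).

### 6.2 A supercritical atom at the minimum

Under the hypotheses of (b), (P1) is immediate. Call an edge *open* if its weight is $r$, and *closed* otherwise. We use three facts about supercritical oriented percolation in the plane [D, §§3, 10, 11].

* The process started from $\ell$ sites dies out with probability at most $Ce^{-c\ell}$.
* While it survives, its right edge equals that of the process started from the half-line ending at its rightmost site.
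* The latter edge has positive speed. For each smaller speed, the probability of lagging behind it after $k$ steps is at most $Ce^{-ck}$.

So there is $\alpha\in(0,1)$ such that for $k\ge2\ell$, with probability at least $1-Ce^{-c\ell}$, an open up-right path joins
$$V_0=\{x\in\mathbb Z_+^2:\|x\|=\ell\}\qquad\text{to}\qquad V_1=\{x\in\mathbb Z_+^2:\|x\|=k,\ x_2-x_1\ge\alpha k\}.$$

Let $\chi(x)$ be the least number of closed edges on an up-right path from $V_0$ to $x$. Suppose $\chi\ge\ell$ on $V_1$. For $1\le i\le\ell$, the directed edges along which $\chi$ goes from $i-1$ to $i$ are closed, and they block all up-right paths from $V_0$ to $V_1$. These $\ell$ sets of edges are disjoint. By the BK inequality, this has probability at most $(Ce^{-c\ell})^\ell$.

Take $\ell=\lceil A\sqrt{\log n}\rceil$ with $A$ large. By symmetry and Borel–Cantelli, the following holds for all large $n$. For every vertex $y\in\Lambda(0,n^2)$ and every integer $k\in[2\ell,n^2]$, there are an up-left path and a down-left path from $y$ such that each has:

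* exactly $k$ steps;
* at most $2\ell$ closed edges;
* at most $(1-\alpha)k/2$ horizontal steps.

We verify (P2), assuming by symmetry that $y_2\ge0$. Take the down-left path from $y$ with $k=y_1+y_2$. It has at most $(1-\alpha)(2+\alpha)y_1/2<y_1$ horizontal steps. So it meets the horizontal axis strictly to the right of $0$.

Extend it by another such down-left path of length $C'n$, and attach an up-left path from $y$ of length $C'n$. Call the union $\Gamma$. It meets each row in an interval. Since the weights are bounded, every $z\in\Gamma$ satisfies
$$z_1\le y_1,\qquad T(z,y)\le r\|z-y\|+C\ell.$$

A geodesic from $0$ to $y+he_1$ has $O(n)$ edges. So for $C'$ large, $\Gamma$ crosses a horizontal strip containing this geodesic. The origin is on or to the left of $\Gamma$, and $y+he_1$ is on or to its right. Hence the geodesic meets $\Gamma$ at some vertex $z$, and
$$T(0,y+he_1)\ge T(0,z)+r\big(\|z-y\|+h\big)\ge T(0,y)+rh-C\ell.$$
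This is (P2). Lemma 6.1 bounds the diameter of every hole by $C\sqrt{\log t}$. Together with the bound $M(t)\ge c\log t$ of [DGLS, Theorem 1.1], this proves (b). ∎
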